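\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Theorem~\ref{thm:main}}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\NR}{\mathbb{NR}}
\newcommand{\CS}{\mathbb{CS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\s}{\subseteq}
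\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}

\title[Resurrecting the first extendible cardinal]{The optimality of the HOD dichotomy by resurrecting extendibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg, Osinski and Poveda proved that every extendible cardinal $\delta$ remains extendible in a generic extension where the $\HOD$ hypothesis holds and $\delta$ is the least strongly compact cardinal of $\HOD$. We give a simpler proof. Extendibility is restored one degree at a time by Laver's master condition argument, and $\HOD$ is examined one coordinate at a time. Reflecting measures, indestructibly correct cardinals and the homogeneity of quotients of Easton products are not needed.
\end{abstract}

\maketitle

\section{Introduction}

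Does a large cardinal stay large when only definable sets may witness its largeness? G\"odel's inner model $\HOD$ of hereditarily ordinal definable sets gives this question a precise meaning, and for many large cardinals the answer is negative. Cheng, Friedman and Hamkins \cite{CFH} showed, for instance, that a supercompact cardinal need not even be weakly compact in $\HOD$. Woodin found that extendible cardinals behave differently, provided that the following holds.\footnote{The terminology is recalled in \S\ref{sec:prelim}.}

\begin{definition*}[Woodin]
The \emph{$\HOD$ hypothesis} is the assertion that arbitrarily large regular cardinals fail to be $\omega$-strongly measurable in $\HOD$.
\end{definition*}

His $\HOD$ dichotomy has this consequence.

\begin{theorem*}[Woodin \cite{Woo,WDR}]
If the $\HOD$ hypothesis holds and $\delta$ is extendible, then $\delta$ is supercompact in $\HOD$.
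\end{theorem*}

Goldberg, Osinski and Poveda \cite[Theorem~3.1]{GOP} showed that the conclusion cannot be improved to extendibility in $\HOD$. Related optimality results have since appeared in \cite{AKP,JKP}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{maintheorem*}
If $\delta$ is extendible, then in some class generic extension the $\HOD$ hypothesis holds, $\delta$ is extendible, and $\delta$ is the least strongly compact cardinal of $\HOD$.
\end{maintheorem*}

We keep the central forcing of \cite{GOP}, which builds on \cite{Kun,CFH}. It is a sparse Easton product $\QQ$ of length $\delta$. Each factor adds a non-reflecting stationary set, makes that set ordinal definable, and destroys its stationarity. The difficulty is to have $\delta$ extendible after forcing with $\QQ$.

Following Goldberg \cite{Gol}, the proof in \cite{GOP} begins with a class forcing that makes the $\Sigma_2$-correct cardinals indestructibly correct, and it quotes a separate theorem that this forcing preserves extendibility. It then passes to the Bagaria--Goldberg characterization of extendibility by measures \cite{BG}, and lifts an ultrapower through $\QQ$ using a generic filter built by diagonalization. Finally, it computes $\HOD$ by proving that a quotient of $\QQ$ is homogeneous.

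\smallskip

Two observations replace these steps. The first is that \emph{extendibility need not be preserved, since it can be restored}. After a Laver preparation, the generic objects needed to lift an extendibility embedding through $\QQ$ can be added by highly closed forcing. So we add them. A single degree of extendibility is witnessed by a set, and sufficiently closed forcing leaves the witness intact. We can therefore repeat the step along the ordinals. The second observation is that \emph{$\HOD$ need not be computed}. To see that one of the generic sets is stationary in $\HOD$, it is enough to know that the poset shooting one club is homogeneous.

The lifting argument is Laver's \cite{Lav}, applied to extendibility embeddings much as in Tsaprounis' work \cite{Tsa} on the resurrection axioms of Hamkins and Johnstone \cite{HJ}. The idea of preceding a sparse product by a class iteration that forces $\Sigma_2$ statements is Goldberg's \cite{Gol}, and our treatment of $\HOD$ is in the spirit of \cite{CFH}. No result of \cite{GOP,Gol,BG} is used. Besides textbook material, we quote only the theorem of Woodin above, which the original proof also uses.

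\smallskip

In \S\ref{sec:prelim} we fix notation and recall the standard facts. The resurrection argument is in \S\ref{sec:resurrect}, and the theorem is proved in \S\ref{sec:proof}.

\section{Preliminaries and notations}\label{sec:prelim}

For regular $\kappa>\omega$, let $S^\kappa_\omega=\{\xi<\kappa:\cf(\xi)=\omega\}$. Such a $\kappa$ is \emph{$\omega$-strongly measurable in $\HOD$} if there is $\eta$ with $(2^\eta)^{\HOD}<\kappa$ such that $\HOD$ contains no partition of $S^\kappa_\omega$ into $\eta$ sets that are stationary in $V$.

\subsection{Large cardinals}

For $\alpha>\delta$, an \emph{$\alpha$-embedding for $\delta$} is an elementary map $j\colon V_\alpha\to V_\beta$ with critical point $\delta$ and $j(\delta)>\alpha$. If there is one, then $\delta$ is \emph{$\alpha$-extendible}. The cardinal $\delta$ is \emph{extendible} if it is $\alpha$-extendible for all $\alpha>\delta$. Arbitrarily large $\alpha$ suffice, because these embeddings can be restricted.

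Extendible cardinals carry Laver functions. We include the short proof.

\begin{lemma}[Corazza \cite{Cor}]\label{lem:laver}
If $\delta$ is extendible, then there is $\ell\colon\delta\to V_\delta$ such that for all $\theta>\delta$ and $x\in V_\theta$, some $\theta$-embedding $j$ for $\delta$ satisfies $j(\ell)(\delta)=x$.
\end{lemma}

\begin{proof}
Say that a function $f$ with domain $\gamma$ \emph{misses} $(\theta,x)$ if $\theta>\gamma$, $x\in V_\theta$, and no $\theta$-embedding $k$ for $\gamma$ satisfies $k(f)(\gamma)=x$. Define $\ell$ by recursion. If $V_\delta$ satisfies that $\ell\restriction\gamma$ misses some pair, choose such a pair $(\theta,x)$ with $\theta$ least and put $\ell(\gamma)=x$. Otherwise put $\ell(\gamma)=\emptyset$.

Suppose that $\ell$ misses a pair $(\theta,x)$, with $\theta$ least. Take a limit ordinal $\mu>\theta$ so large that $V_\mu$ contains a witnessing embedding for every pair $(\theta',x')$, with $\delta<\theta'\leq\theta$ and $x'\in V_{\theta'}$, that $\ell$ does not miss. Let $j$ be a $\mu$-embedding for $\delta$. Then $V_{j(\delta)}$ and $V$ agree on which pairs with $\theta'\leq\theta$ are missed by $\ell=j(\ell)\restriction\delta$. By elementarity, $\ell$ misses $(\theta,j(\ell)(\delta))$. The embedding $j\restriction V_\theta$ shows that it does not.
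\end{proof}

\begin{fact}[Solovay]\label{fact:solovay}
Let $\lambda>\omega$ be regular.
\begin{enumerate}
\item $S^\lambda_\omega$ can be partitioned into $\lambda$ stationary sets.
\item If some $\kappa\leq\lambda$ is strongly compact, then every stationary $S\s S^\lambda_\omega$ reflects. That is, $S\cap\gamma$ is stationary in some $\gamma<\lambda$ with $\cf(\gamma)>\omega$.
\end{enumerate}
\end{fact}

\subsection{Forcing}

Our references are \cite{Cum,Jech}. A poset is \emph{$\kappa$-directed-closed} if its directed subsets of size less than $\kappa$ have lower bounds. If $\kappa$ is inaccessible, such a poset preserves $V_\kappa$ and the inaccessibility of $\kappa$. If $\kappa$ is a $\beth$-fixed point, then $\kappa^+$-directed-closed posets preserve $V_{\kappa+1}$, and $V[G]_\kappa=V_\kappa[G]$ whenever $G$ is generic for a poset in $V_\kappa$.

We use Silver's lifting criterion as follows. Call $\theta$ \emph{suitable} if it is a $\beth$-fixed point and $V_\theta$ satisfies a fixed finite fragment of ZFC large enough for the basic theory of forcing. There are arbitrarily large suitable ordinals. Suppose that $\theta$ is suitable, $j\colon V_\theta\to V_\eta$ is elementary, and $\PP\in V_\theta$. If $G\s\PP$ and $H\s j(\PP)$ are $V$-generic and $j[G]\s H$, then $\tau_G\mapsto j(\tau)_H$ is an elementary embedding $V[G]_\theta\to V[H]_\eta$ extending $j$. We denote it by $j$ as well.

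\begin{fact}[McAloon \cite{McA}]\label{fact:code}
Let $\mu$ be an infinite cardinal and $X\s\mu$. There is a $\mu^+$-directed-closed poset $\Code(X,\mu)$, of rank below any inaccessible cardinal greater than $\mu$, which forces
\begin{equation}\label{eq:code}\tag{$*$}
X=\{\xi<\mu: 2^{\mu^{+\xi+1}}=\mu^{+\xi+2}\}.
\end{equation}
Equation \eqref{eq:code} implies $X\in\HOD$, and it is preserved by forcing of size at most $\mu$.
\end{fact}

The poset first forces the GCH on the interval $[\mu,\mu^{+\mu}]$. It then forces with the Easton product of the posets $\Add(\mu^{+\xi+1},\mu^{+\xi+3})$ for $\xi\in\mu\setminus X$.

\begin{definition}
Let $\lambda$ be inaccessible. The poset $\NR(\lambda)$ consists of the functions $s\colon\beta+1\to2$, for $\beta<\lambda$, that vanish outside $S^\lambda_\omega$ and vanish on a club in each $\gamma\leq\beta$ of uncountable cofinality. Its generic is identified with a set $S\s S^\lambda_\omega$. In $V[S]$, the poset $\CS(S)$ consists of the closed bounded subsets of $\lambda$ disjoint from $S$. Both posets have size $\lambda$ and are ordered by end-extension.
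\end{definition}

\begin{fact}[Folklore; see {\cite[\S6]{Cum}}]\label{fact:nr}
Let $\lambda$ be inaccessible.
\begin{enumerate}
\item $\NR(\lambda)$ adds no sequences of ordinals of length less than $\lambda$, and it forces that $S$ is stationary. Each $\gamma<\lambda$ of uncountable cofinality has a club in $V$ that is disjoint from $S$.
\item The pairs $(s,\check c)$ such that $s$ vanishes on $c$ and $\max(c)=\max(\dom s)$ form a dense $\lambda$-directed-closed subset $\DD_\lambda$ of $\NR(\lambda)*\CS(\dot S)$.
\item If $N\supseteq V[S]$ is a model of $\mathrm{ZFC}$ and $C$ is $N$-generic for $\CS(S)^{V[S]}$, then $\HOD^{N[C]}\s N$.
\end{enumerate}
\end{fact}

For the closure in (2), note that a directed subset of $\DD_\lambda$ is a chain. A short chain with no last element is bounded by taking unions and adding a top point, at which $s$ is given the value $0$.

For (3), given conditions $c$ and $d$, pick a successor ordinal $\gamma<\lambda$ above both. The cones below $c\cup\{\gamma\}$ and $d\cup\{\gamma\}$ are isomorphic. So the weakest condition decides every statement about ordinals, and every ordinal definable set of ordinals of $N[C]$ lies in $N$.

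\section{The first extendible cardinal and HOD}

\subsection{Extendibility can be resurrected}\label{sec:resurrect}

\begin{setup}
Let $\delta$ be extendible and let $\ell$ be as in Lemma~\ref{lem:laver}. Put
\begin{align*}
D&=\{\gamma<\delta:\gamma\text{ is inaccessible and }\ell[\gamma]\s V_\gamma\},\\
A&=\{\lambda\in D: D\cap\lambda\text{ is bounded in }\lambda\}.
\end{align*}
Both sets are unbounded in $\delta$, since $\delta$ is Mahlo.

Let $\PP\s V_\delta$ be the Laver preparation, an Easton support iteration of length $\delta$. It forces with $\dot\RR$ at stage $\gamma$ if $\gamma\in D$ and $\ell(\gamma)$ is a pair $(\dot\RR,\alpha)$, where $\dot\RR$ is a $\PP_\gamma$-name for a $\gamma$-directed-closed poset. All other stages are trivial. As usual, $\delta$ remains inaccessible. For $\lambda\in A$, the forcing before stage $\lambda$ has size less than $\lambda$ and the remainder is $\lambda$-directed-closed, so $\lambda$ remains inaccessible too.

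Let $G\s\PP$ be generic. In $V[G]$, let $\langle\QQ_\lambda:\lambda\in A\rangle$ be any sequence such that $\QQ_\lambda\in V[G]_\delta$ is a $\lambda$-directed-closed poset. Let $\QQ$ be its Easton product, whose conditions are the partial functions with domain bounded below each inaccessible cardinal. Thus $\QQ\s V[G]_\delta$. The poset $\QQ$ is kept fixed when we pass to further extensions.
\end{setup}

The next lemma contains the only lifting argument in the paper.

\begin{lemma}[Resurrection]\label{lem:res}
Let $\RR\in V[G]$ be $\delta$-directed-closed, let $h\s\RR$ be $V[G]$-generic, and let $\alpha>\delta$. In $V[G][h]$ there are an inaccessible $\rho>\alpha$ and a $\rho$-directed-closed poset $\EE$ which forces
\[
\text{``$\QQ$ forces that $\delta$ is $\alpha$-extendible.''}
\]
\end{lemma}

\begin{proof}
Choose a name $\dot\RR$ for $\RR$ that is forced by every condition to be $\delta$-directed-closed. Take a suitable $\theta>\alpha$ with $\dot\RR\in V_\theta$, and a $\theta$-embedding $j\colon V_\theta\to V_\eta$ for $\delta$ with $j(\ell)(\delta)=(\dot\RR,\alpha)$.

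Then $\delta$ is both an element and a limit point of $j(D)$. Let $\rho$ be the next element of $j(D)$. It is inaccessible, and $(\dot\RR,\alpha)\in V_\rho$. Hence $\rho$ is still inaccessible in $V[G][h]$, and
\[
j(A)\cap\rho=A,\qquad j(\PP)\simeq\PP*\dot\RR*\dot\TT,
\]
where $\dot\TT$ is forced to be $\rho$-directed-closed.

Let $t\s\TT$ be $V[G][h]$-generic and put $G^*=G*h*t$. Since $j$ fixes $\PP$ pointwise, it lifts in $V[G^*]$ to $j\colon V[G]_\theta\to V[G^*]_\eta$. We make two observations in $V[G^*]$.
\begin{itemize}
\item The poset $j(\RR)$ is $j(\delta)$-directed-closed, and $j[h]$ is a directed subset of it of size less than $\theta<j(\delta)$. So $j[h]$ has a lower bound $m$.
\item The poset $j(\QQ)$ is an Easton product indexed by $j(A)$, and its factors below $\rho$ are exactly the $\QQ_\lambda$ for $\lambda\in A$. The passage from $V[G]$ to $V[G^*]$ preserves $V[G]_\delta$ and the inaccessibility of $\delta$. So $j(\QQ)\simeq\QQ\times\QQ^*$, where $\QQ^*$ is $\rho$-directed-closed, and $j(q)=(q,\emptyset)$ for all $q\in\QQ$.
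\end{itemize}
Write $j(\RR)/m$ for the cone below $m$. Back in $V[G][h]$, define
\[
\EE=\TT*\bigl(j(\RR)/m\times\QQ^*\bigr),
\]
using a name for the second step. This poset is $\rho$-directed-closed.

Let $e=t*(h^*\times g^*)$ be generic for $\EE$ over $V[G][h]$, and let $g\s\QQ$ be generic over $V[G][h][e]$. Put $N=V[G][h][e][g]$. The filter generated by $h^*\times(g\times g^*)$ is $V[G^*]$-generic for $j(\RR\times\QQ)$ and contains $j[h\times g]$. So in $N$ the embedding lifts again, to
\[
j\colon V[G][h][g]_\theta\to N_\eta.
\]
Now $\EE$ preserves $V[G][h]_\rho$, and $\QQ$ belongs to this set. Therefore $V[G][h][g]_\alpha=N_\alpha$. The restriction $j\colon N_\alpha\to N_{j(\alpha)}$ shows that $\delta$ is $\alpha$-extendible in $N$.
\end{proof}

The lemma applies after any $\delta$-directed-closed forcing, and in particular after earlier applications of itself. To iterate it we use a general principle that involves no embeddings.

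\begin{lemma}[Iteration]\label{lem:iter}
Let $\delta$ be inaccessible and let $\psi(\alpha)$ be a $\Sigma_2$ formula, possibly with parameters. Suppose that in every extension by a $\delta$-directed-closed poset, for every $\beth$-fixed point $\alpha>\delta$, some $\alpha^+$-directed-closed poset forces $\psi(\alpha)$. Then there is a class generic extension satisfying $\mathrm{ZFC}$, with the same $V_{\delta+1}$, in which $\psi(\alpha)$ holds for arbitrarily large $\alpha$.
\end{lemma}

\begin{proof}
Being $\Sigma_2$, the formula $\psi(\alpha)$ is equivalent to one of the form $\exists\beta\,(V_\beta\models\chi(\alpha))$. We define an iteration $\langle\RR_\xi:\xi\in\mathrm{Ord}\rangle$, with inverse limits at all limit ordinals, together with ordinals $\alpha_\xi$ and $\beta_\xi$.

Suppose that $\RR_\xi$ is defined and $\delta$-directed-closed. Let $\alpha_\xi$ be the least $\beth$-fixed point above $\delta$, the rank of $\RR_\xi$, and all $\alpha_\zeta,\beta_\zeta$ for $\zeta<\xi$. It remains a $\beth$-fixed point after forcing with $\RR_\xi$. By the hypothesis and Replacement, there is a least $\beta_\xi$ such that $\RR_\xi$ forces:
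\begin{quote}
some $\alpha_\xi^+$-directed-closed poset of rank less than $\beta_\xi$ forces $\exists\beta<\beta_\xi\,(V_\beta\models\chi(\alpha_\xi))$.
\end{quote}
At stage $\xi$, force with the lottery sum \cite{Ham} of all these posets, that is, their disjoint union with a new weakest condition. This sum is again $\alpha_\xi^+$-directed-closed. (Its only purpose is to avoid making a proper class of choices.)

The forcing from stage $\xi$ onwards is $\alpha_\xi^+$-directed-closed, and the $\alpha_\xi$ increase. So the direct limit of the $\RR_\xi$ is a progressively closed iteration, and it preserves ZFC \cite{Rei}. It also preserves $V_{\delta+1}$. Stage $\xi$ produces a witness $V_\beta$ to $\psi(\alpha_\xi)$ with $\beta<\alpha_{\xi+1}$, and the later stages do not change this $V_\beta$.
\end{proof}

\subsection{Removing the smaller strongly compact cardinals from HOD}\label{sec:proof}

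\begin{theorem}\label{thm:main}
If $\delta$ is extendible, then in some class generic extension the $\HOD$ hypothesis holds, $\delta$ is extendible, and $\delta$ is the least strongly compact cardinal of $\HOD$.
\end{theorem}

\begin{proof}
Let $A$ and $G$ be as in the Setup. In $V[G]$, for $\lambda\in A$, put
\[
\QQ_\lambda=\DD_\lambda*\Code(\dot S,\lambda),
\]
where the coding poset is computed in $V[G][S]$. Thus $\QQ_\lambda$ is a dense part of
\[
\NR(\lambda)*\bigl(\CS(\dot S)\times\Code(\dot S,\lambda)\bigr).
\]
Since $\DD_\lambda$ is $\lambda$-directed-closed, it adds no sequences of length less than $\lambda$. So the coding poset is still $\lambda$-directed-closed after the club is added, and $\QQ_\lambda$ is $\lambda$-directed-closed. Its rank is below the next element of $A$. Let $\QQ$ be the Easton product of these posets.

\begin{claim}\label{cl:prep}
There is a class generic extension $\bar V$ of $V[G]$, with the same $V_{\delta+1}$, over which $\QQ$ forces that $\delta$ is extendible and that $\bar V\s\HOD$.
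\end{claim}

\begin{proof}[Proof of claim]
Let $\psi(\alpha)$ be the statement:
\begin{quote}
$\QQ$ forces that $\delta$ is $\alpha$-extendible and that the $V_\alpha$ of the ground model belongs to $\HOD$.
\end{quote}
Both $\alpha$-extendibility and membership in $\HOD$ are witnessed in a rank initial segment of the universe, so $\psi$ is $\Sigma_2$. It is enough to check the hypothesis of Lemma~\ref{lem:iter} over $V[G]$.

Work in a $\delta$-directed-closed extension of $V[G]$, and let $\alpha>\delta$ be a $\beth$-fixed point. Choose $X\s\alpha$ coding a relation isomorphic to $(V_\alpha,\in)$, and force with $\Code(X,\alpha)$. We are still in a $\delta$-directed-closed extension of $V[G]$. Take $\gamma>\alpha$ so large that $V_\gamma$ verifies \eqref{eq:code} for $X$ and $\mu=\alpha$. Now force with the poset that Lemma~\ref{lem:res} provides for $\gamma$.

The two steps together are $\alpha^+$-directed-closed, so they preserve $V_\alpha$. The second step preserves $V_\gamma$, and hence \eqref{eq:code}. In the resulting model, $\QQ$ forces that $\delta$ is $\gamma$-extendible, and so $\alpha$-extendible. As $|\QQ|\leq\delta$, it also preserves \eqref{eq:code}. It therefore forces that $X$, and with it the ground model's $V_\alpha$, belongs to $\HOD$. Thus $\psi(\alpha)$ holds.
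\end{proof}

Let $g\s\QQ$ be $\bar V$-generic. Our final model is $W=\bar V[g]$. By Claim~\ref{cl:prep}, $\delta$ is extendible in $W$ and $\bar V\s\HOD^W$.

\begin{claim}
In $W$, the $\HOD$ hypothesis holds and $\delta$ is supercompact in $\HOD$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\kappa>\delta$ be regular in $\bar V$. By Fact~\ref{fact:solovay}(1), $\bar V$ contains a partition of $S^\kappa_\omega$ into $\kappa$ stationary sets. The poset $\QQ$ is countably closed and has size less than $\kappa$. So it preserves $S^\kappa_\omega$, the regularity of $\kappa$, and the stationarity of the pieces. The partition belongs to $\HOD^W$, where its pieces can be merged into any smaller number. Hence $\kappa$ is not $\omega$-strongly measurable in $\HOD^W$. The second assertion now follows from Woodin's theorem.
\end{proof}

\begin{claim}
No cardinal below $\delta$ is strongly compact in $\HOD^W$.
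\end{claim}

\begin{proof}[Proof of claim]
Fix $\lambda\in A$ and let $\lambda'$ be the next element of $A$. In $\bar V$ we have
\[
\QQ\simeq\QQ_{<\lambda}\times\QQ_\lambda\times\QQ_{>\lambda}.
\]
The last factor is $\lambda'$-directed-closed. The first has size less than $\lambda$, because $A\cap\lambda$ is bounded in $\lambda$. The model $M=\bar V[g_{>\lambda}]$ agrees with $V[G]$ below rank $\lambda'$, so Facts~\ref{fact:code} and~\ref{fact:nr} apply to $\QQ_\lambda$ over $M$.

Let $S$, $C$ and $K$ be the generics that $g_\lambda$ induces for $\NR(\lambda)$, $\CS(S)$ and $\Code(S,\lambda)$. By the product lemma over $M[S]$, we may add $C$ last:
\[
W=N[C],\qquad\text{where }N=M[S][K][g_{<\lambda}].
\]

First, $S\in\HOD^W$. Indeed, \eqref{eq:code} holds for $S$ and $\lambda$ in $M[S][K]$, and $W$ is an extension of that model by a poset of size $\lambda$.

Second, $\lambda$ is regular and $S$ is stationary in $\HOD^W$. This is true in $M[S]$. It remains true in $N$, since $K$ adds no subsets of $\lambda$ and $|\QQ_{<\lambda}|<\lambda$. By Fact~\ref{fact:nr}(3), $\HOD^W\s N$, so it is true in $\HOD^W$.

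Third, $M_\lambda=\bar V_\lambda\s\HOD^W$. So the elements of $S$ have cofinality $\omega$ in $\HOD^W$. If $\gamma<\lambda$ has uncountable cofinality in $\HOD^W$, then it does in $M$. By Fact~\ref{fact:nr}(1), $M_\lambda$ contains a club in $\gamma$ disjoint from $S$, and this club lies in $\HOD^W$.

Thus $\HOD^W$ satisfies that $S$ is a non-reflecting stationary subset of $S^\lambda_\omega$. By Fact~\ref{fact:solovay}(2), no $\kappa\leq\lambda$ is strongly compact there. Since $A$ is unbounded in $\delta$, the claim follows.
\end{proof}

The three claims prove the theorem.
\end{proof}

\begin{cor}
Relative to an extendible cardinal, it is consistent that the $\HOD$ hypothesis holds and the least extendible cardinal is the least strongly compact cardinal of $\HOD$.
\end{cor}

\begin{proof}
By Woodin's theorem, an extendible cardinal of $W$ below $\delta$ would be supercompact in $\HOD^W$.
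\end{proof}

\begin{remark}
Goldberg \cite[\S2.2]{Gol} points out that lifting the extendibility embeddings of a model cannot show that a forcing which is not small preserves extendibility. This is what led him to use measures. There is no conflict with the proof above, because the embeddings we lift are not extendibility embeddings of $\bar V$. In Lemma~\ref{lem:res}, the filter $g^*$ is part of $j(g)$, so it is generic over the image of the ground model. Yet it is added before $g$, and so it belongs to $\bar V$.
\end{remark}

\begin{remark}
The construction in \cite{GOP} also yields an exact description of $\HOD$, and that paper later uses the agreement of cardinals between $\HOD$ and its final model to study cardinal-correct extendibility. These features are not part of Theorem~\ref{thm:main}, and we do not claim them for $W$.
\end{remark}

\end{document}
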